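# Every vertex operator algebra is semilocal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Mason proved that a vertex operator algebra is a direct sum of local ones if it has no states of weight below $-1$, or if its Jacobson radical is solvable. They asked whether this is always true. We prove that it is. In characteristic zero the conclusion holds for every $\mathbb Z$-graded vertex algebra with $\dim V_0<\infty$, with no conformal vector and no lower bound on the weights. For vertex algebras that are bounded below, over any commutative ring, we show that all idempotents are central and correspond bijectively to those of Zhu's $C_2$-algebra. We also extend Dong and Mason's characterization of locality in terms of $V_0$ to all vertex operator algebras, and show that its original form fails once weight $-2$ is allowed.

## 1. Introduction

### Terminology

A *graded vertex algebra* over a commutative ring $k$ is a nonzero vertex algebra $V=\bigoplus_{n\in\mathbb Z}V_n$ with $\mathbf 1\in V_0$ and $V_i(n)V_j\subseteq V_{i+j-n-1}$. It is *bounded below* if $V_n=0$ for $n\ll0$. We write
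$$uv=u(-1)v,\qquad D_iu=u(-1-i)\mathbf 1 .$$
The product $uv$ has unit $\mathbf 1$, but in general it is neither commutative nor associative. An *idempotent* is any $e\in V$ with $ee=e$. The *center* is $Z(V)=\{z: D_iz=0\text{ for all }i\ge1\}$. Zhu's algebra [Z]
$$R_V=V/C_2(V),\qquad C_2(V)=\operatorname{span}\{u(-n)v: u,v\in V,\ n\ge2\},$$
is a graded commutative associative algebra.

We call $V$ *indecomposable* if it is not a direct sum of two nonzero graded ideals, *local* if it has a unique maximal graded ideal, and *semilocal* if it is a finite direct sum of local graded vertex algebras.

A vertex operator algebra (VOA) is defined over $\mathbb C$, is bounded below, and has finite-dimensional weight spaces. All its ideals are stable under $L(0)$ and hence graded. So for VOAs these three notions are those of [DM1].

### Previous results

Dong and Mason [DM1, Theorem 1] proved that a VOA $V$ is semilocal under either of two hypotheses:

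1. $V_n=0$ for $n<-1$;
2. the Jacobson radical $J(V)$ equals the solvable radical.

Under the first hypothesis they also proved [DM1, Theorem 2] that the following are equivalent:

- (a) $V$ is local;
- (b) $V$ is indecomposable;
- (c) $Z(V)$ is a local algebra;
- (d) $V_0$ is a power associative local algebra for the product $a*b=\frac12(ab+ba)$.

They asked whether every VOA is semilocal, and whether idempotents always lift modulo $J(V)$ [DM1, §1, (4.1), (4.2)].

Keene, Soltermann and Yamskulna [KSY, §2] extended these equivalences to $\mathbb N$-graded semiconformal vertex algebras with countably many maximal ideals. I know of no earlier result that removes the restriction on negative weights without a hypothesis on the radical.

### New results

**Theorem A.** *Let $V$ be a graded vertex algebra over a field $k$, with $\dim V_0<\infty$. Assume that $\operatorname{char}k=0$ or that $V$ is bounded below.*

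1. *$V$ is semilocal, and it is local if and only if it is indecomposable.*
2. *For every graded ideal $I$, every idempotent in $(V/I)_0$ lifts to a central idempotent in $V_0$.*

*In particular, every vertex operator algebra is semilocal.*

This answers both questions of Dong and Mason. The next theorem needs no finiteness assumption and allows any base ring.

**Theorem B.** *Let $V$ be a graded vertex algebra over a commutative ring, with $V_n=0$ for $n<-m$, where $m\ge1$.*

1. *The kernel $N=V_0\cap C_2(V)$ of $V_0\to (R_V)_0$ is a nilpotent ideal of $V_0$: every product of $4m$ elements of $N$, with any bracketing, is zero.*
2. *Every idempotent of $V$ is central and has weight zero. The map $V\to R_V$ is a bijection on idempotents. Thus $V$ is indecomposable if and only if $\operatorname{Spec}R_V$ is connected.*
3. *If $(R_V)_0$ is a finite product of local rings, then $V$ is semilocal.*

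Part 3 applies, for example, when $V_0$ is a finitely generated module over a Henselian local base ring such as $\mathbb Z_p$.

**Corollary C.** *For an arbitrary VOA $V$, conditions* (a), (b), (c) *are equivalent to each other and to each of the following:*

- (d′) *$V_0=\mathbb C\mathbf 1\oplus\mathfrak n$ for a nilpotent ideal $\mathfrak n$ of $V_0$;*
- (e) *the only idempotents of $V$ are $0$ and $\mathbf 1$;*
- (f) *$\operatorname{Spec}R_V$ is connected.*

The original condition (d) cannot be kept.

**Proposition D.** *There is a simple, rational, $C_2$-cofinite VOA with $V_n=0$ for $n<-2$ such that $(V_0,*)$ is not power associative.*

### Method

Dong and Mason study powers of an element $a$ in the nonassociative algebra $V_0$. We study the operator $a(-1)$ instead. Its adjoint action is nilpotent on the modes of weight-zero states, and this forces its spectral projections to send $\mathbf 1$ to central idempotents.

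The linear algebra is the classical Fitting decomposition [J, Chapter II]. For nonnegatively graded vertex algebras, the same nilpotence is used to construct localizations in [ADS, §3]. Theorem B also uses Li's filtration [L], for which we prove a linear bound in place of Li's exponential one.

## 2. Preliminaries

The following identities hold over any commutative ring [M, §§2–3]:
$$[u(r),v(s)]=\sum_{j\ge0}\binom rj(u(j)v)(r+s-j),\tag{1}$$
$$(u(r)v)(s)=\sum_{j\ge0}(-1)^j\binom rj\bigl(u(r-j)v(s+j)-(-1)^rv(r+s-j)u(j)\bigr),\tag{2}$$
$$v(n)u=(-1)^{n+1}\sum_{j\ge0}(-1)^jD_j(u(n+j)v),\tag{3}$$
$$(D_iu)(n)=(-1)^i\binom ni u(n-i),\tag{4}$$
$$D_iD_j=\binom{i+j}{i}D_{i+j},\qquad D_n(uv)=\sum_{i+j=n}(D_iu)(D_jv).\tag{5}$$

If $z$ is central, then $z(n)=0$ for $n\ne-1$ [M, §6.1]. Hence $z(-1)$ commutes with all modes, and $(zu)(n)=z(-1)u(n)$.

A central idempotent $e\in V_0$ therefore gives a decomposition $V=eV\oplus(\mathbf 1-e)V$ into graded ideals, with vacuum vectors $e$ and $\mathbf 1-e$. Every decomposition into two graded ideals arises in this way. If $V$ is a VOA with conformal vector $\omega$ and $e\neq0$, then $eV$ is a VOA with conformal vector $e\omega$.

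Finally, $V$ is local if and only if the sum of any two proper graded ideals is proper. Indeed, in that case $\mathbf 1$ lies in no finite sum of proper graded ideals, so the sum of all of them is proper. In particular, a local vertex algebra is indecomposable.

## 3. Spectral idempotents and the proof of Theorem A

**Lemma 3.1.** *Suppose that $V$ is bounded below, or that $k$ is a field of characteristic zero and $\dim V_0<\infty$. Then there is an $r$ such that*
$$(\operatorname{ad}a(-1))^r\,b(n)=0\qquad\text{for all }a,b\in V_0,\ n\in\mathbb Z .$$

*Proof.* We first find $K\ge1$ such that
$$a(j)V_{-l}=0\qquad\text{for all }a\in V_0,\ j\ge0,\ l\ge K.\tag{6}$$
This is clear if $V$ is bounded below.

In the other case, finite-dimensionality gives a $K$ with $x(j)y=0$ for all $x,y\in V_0$ and $j\ge K$. Let $v\in V_{-l}$ with $l\ge K$. Since $D_lv\in V_0$, identity (4) gives
$$0=(D_lv)(l+j)a=(-1)^l\binom{l+j}{l}v(j)a\qquad(j\ge0).$$
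So $v(j)a=0$ for all $j\ge0$, and (6) follows from (3).

By (1), for every $v\in V$,
$$[a(-1),v(n)]=\sum_{j\ge0}(-1)^j(a(j)v)(n-1-j).$$
Thus $(\operatorname{ad}a(-1))^rb(n)$ is a linear combination of modes of states $a(j_1)\cdots a(j_r)b$ with all $j_i\ge0$. Each $a(j_i)$ lowers weight by at least one. By (6), these states vanish for $r=K+1$. ∎

**Lemma 3.2.** *Let $V$ be as in Lemma 3.1, let $a\in V_0$, and put $A=a(-1)$. Suppose that $f,g,P\in k[t]$ satisfy*
$$f(A)g(A)\mathbf 1=0,\qquad P\equiv0\pmod f,\qquad P\equiv1\pmod g .$$
*Then $e=P(A)\mathbf 1\in V_0$ is a central idempotent.*

*Proof.* For $h\in k[t]$ put $V^h=\bigcup_s\ker h(A)^s$. We claim that $V^h$ is stable under $X=b(n)$ for all $b\in V_0$ and $n\in\mathbb Z$.

Let $\lambda$ and $\mu$ be the commuting operators of left and right multiplication by $A$ on $\operatorname{End}V$. By Lemma 3.1, $(\lambda-\mu)^rX=0$. Since $\lambda-\mu$ divides $h(\lambda)-h(\mu)$, we also have $(h(\lambda)-h(\mu))^rX=0$. The binomial theorem now gives
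$$h(A)^{s+r}X=\bigl(h(\mu)+(h(\lambda)-h(\mu))\bigr)^{s+r}X\in(\operatorname{End}V)\,h(A)^s .$$
This proves the claim.

The existence of $P$ shows that $f$ and $g$ are comaximal, so $V^f\cap V^g=0$. The hypotheses also give $e\in V^g$ and $\mathbf 1-e\in V^f$. For $n\ge-1$, consider the identity
$$e(n)(\mathbf 1-e)=\delta_{n,-1}e-e(n)e .$$
By the claim with $b=e$, the left side lies in $V^f$ and the right side lies in $V^g$. Both sides therefore vanish. So $ee=e$, and $e(n)e=0$ for $n\ge0$. By (1), the modes of $e$ commute with one another.

We prove $D_ne=0$ by induction on $n\ge1$. Put $x=D_ne=e(-1-n)\mathbf 1$ and $E=e(-1)$. By (4), (5) and the induction hypothesis,
$$x=D_n(ee)=Ex+e(-1-n)E\mathbf 1=2Ex .$$
On the other hand,
$$E^2x=e(-1-n)E^2\mathbf 1=e(-1-n)E\mathbf 1=Ex .$$
Applying $E$ to the first equation gives $Ex=2Ex$. Hence $Ex=0$, and so $x=0$. ∎

**Proof of Theorem A.** Let $a\in V_0$ and $A=a(-1)$. Since $\dim V_0<\infty$, some nonzero polynomial in $A$ annihilates $\mathbf 1$. After multiplying it by $t(t-1)$, we may write it as $t^sg(t)$ with $s\ge1$, $g(0)\ne0$ and $g(1)=0$.

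Choose $P$ with $P\equiv0\pmod{t^s}$ and $P\equiv1\pmod g$. Then $P(0)=0$ and $P(1)=1$. By Lemma 3.2, $e_a=P(A)\mathbf 1$ is a central idempotent.

If $a$ is idempotent modulo an ideal $I$, then $A^j\mathbf 1\equiv a\pmod I$ for all $j\ge1$. Consequently, for every ideal $I$,
$$aa\equiv a\pmod I\quad\Longrightarrow\quad e_a\equiv a\pmod I.\tag{7}$$
This proves part 2.

Suppose that $V$ is not local. Then $V=I+J$ for two proper graded ideals, so some $a\in V_0$ satisfies $a\equiv0\pmod I$ and $a\equiv\mathbf 1\pmod J$. By (7), $e_a$ satisfies the same two congruences. Thus $e_a\ne\mathbf 1$ and $e_a\ne0$, so $V$ is decomposable. This shows that indecomposable implies local.

If $V$ is decomposable, both summands satisfy the hypotheses of the theorem and have weight-zero spaces of smaller dimension. Induction on $\dim V_0$ completes the proof of part 1. ∎

**Remark 3.3.** Part 1 also holds for complex vertex superalgebras graded by $\mathbb C$, with ideals graded by weight and parity, provided the even part of $V_0$ is finite-dimensional. Construct $e_a$ in the subalgebra of even states of integer weight. It satisfies $D_ie_a=0$ for $i\geq1$, so it is central in the whole algebra. The rest of the proof is unchanged, using the even part of $V_0$.

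## 4. A linear bound for Li's filtration

A *monomial* of *length* $r\ge0$ and *degree* $i_1+\dots+i_r$ is an expression
$$u_1(-1-i_1)\cdots u_r(-1-i_r)\mathbf 1,$$
where the $u_j\in V$ are homogeneous and all $i_j\ge0$. Let $F^p$ be the span of the monomials of degree at least $p$. These graded subspaces form Li's decreasing filtration, with $F^p=V$ for $p\le0$.

The next lemma is due to Li over $\mathbb C$ [L, §§2–3]. We recall his argument to show that it works over any ring.

**Lemma 4.1.** *Let $x\in F^p$ and $y\in F^q$. Then $x(n)y\in F^{p+q-n-1}$ for all $n$, and $x(n)y\in F^{p+q-n}$ for $n\ge0$. The product $xy$ makes $G=\bigoplus_{p\ge0}F^p/F^{p+1}$ a commutative associative ring, with $F^0/F^1=R_V$.*

*Proof.* First take $p=0$. For $n<0$ the inclusion holds by definition. For $n\ge0$ it follows by induction on the length of a monomial $y=v(-1-i)w$, using $x(n)\mathbf 1=0$ and
$$x(n)y=v(-1-i)x(n)w+\sum_{j\ge0}\binom nj(x(j)v)(n-1-i-j)w .$$

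In general, induct on the length of a monomial $x=u(-1-i)w$ of degree $p$. By (2), $x(n)y$ is an integer combination of the states
$$u(-1-i-j)\,w(n+j)y\quad\text{and}\quad w(n-1-i-j)\,u(j)y,\qquad j\ge0 .$$
States of the first kind lie in $F^{p+q-n-1}$, and in $F^{p+q-n}$ if $n\ge0$. States of the second kind lie in $F^{p+q-n}$. This proves the inclusions. In particular, $D_iF^p\subseteq F^{p+i}$.

For $w\in F^s$, identities (3) and (2) now give
$$yx-xy=\sum_{j\ge1}(-1)^jD_j(x(j-1)y)\in F^{p+q+1},$$
$$(xy)w-x(yw)=\sum_{j\ge0}\bigl(x(-2-j)y(j)+y(-2-j)x(j)\bigr)w\in F^{p+q+s+1}.$$
So $G$ is commutative and associative.

Clearly $C_2(V)\subseteq F^1$. The reverse inclusion holds because, by (1), $C_2(V)$ is stable under every $u(-1)$. ∎

Li proved over $\mathbb C$ that if $V_n=0$ for $n<-m$, then $F^p$ lies in weights at least $l-1-2m$ once $p\ge(l-2)2^{l-2}$, for $l\geq 3$ [L, Proposition 3.9]. To obtain a linear bound, we estimate orders of vanishing along diagonals. The substitution in the next proof is a version of the classical device of restricting a hypersurface to a rational normal curve.

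Let $M$ be an abelian group, and let $f\in M[z_1,\dots,z_r]$ be nonzero and homogeneous of degree $p$. For $S\subseteq\{1,\dots,r\}$, substitute $z_j=z+x_j$ for all $j\in S$, leaving the other variables unchanged. Let $\nu(S)$ be the least total degree in the $x_j$ that occurs in the result. Note that $\nu(S)\le p$, and that $\nu(S)=0$ if $|S|\le1$.

**Lemma 4.2.** *The mean of $\nu(S)$ over all $2^r$ subsets $S$ is at most $p/4$.*

*Proof.* We may assume $r\ge2$. We first show that, for $s=|S|\ge3$,
$$\sum_{i\in S}\nu(S\setminus\{i\})\le(s-2)\,\nu(S).\tag{8}$$

Let $\Phi(z,x)$ be the result of the substitution for $S$. Let $g(x)\ne0$ be its part of $x$-degree $d=\nu(S)$, with the other variables absorbed into the coefficients. For a new variable $y$ we have $\Phi(z,(x_j+y)_j)=\Phi(z+y,x)$. Comparing the terms of total degree $d$ in $(x,y)$ gives
$$g((x_j+y)_j)=g(x).\tag{9}$$

Let $T=S\setminus\{i\}$ and choose $j_0\in T$. By the definition of $\nu(T)$, the polynomial $f$ is a sum of terms, each divisible by a product of $\nu(T)$ differences $z_j-z_{j_0}$ with $j\in T$. These differences become $x_j-x_{j_0}$ in $\Phi$. So every monomial of $g$ has degree at least $\nu(T)$ in the variables indexed by $T$. The degree of $g$ in $x_i$ is therefore at most
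$$d_i:=d-\nu(S\setminus\{i\}).$$

It follows that, for new variables $y_i$,
$$H(t)=\prod_{i\in S}(t-y_i)^{d_i}\cdot g\Bigl(\Bigl(\frac1{t-y_i}\Bigr)_{i\in S}\Bigr)$$
is a polynomial in $t$. Expand it in descending powers of $t$. By (9) we may subtract $1/t$ from every argument of $g$, and
$$\frac1{t-y_i}-\frac1t=y_it^{-2}+O(t^{-3}).$$
The leading term of $H$ is thus $g(y)\,t^{\sum d_i-2d}$. Hence $\sum d_i\ge2d$, which is (8).

Let $\nu_s$ be the mean of $\nu(S)$ over the subsets of size $s$. Averaging (8) gives $s\nu_{s-1}\le(s-2)\nu_s$. So $\nu_s/(s(s-1))$ is nondecreasing for $2\le s\le r$. Since $\nu_r\le p$ and $\nu_0=\nu_1=0$, we obtain
$$\nu_s\le p\,\frac{s(s-1)}{r(r-1)}\qquad(0\le s\le r).$$
The mean of $|S|(|S|-1)$ over all subsets is $r(r-1)/4$, and the lemma follows. ∎

**Proposition 4.3.** *Suppose that $V_n=0$ for $n<-m$, where $m\ge1$. Then*
$$F^p\cap V_d=0\qquad\text{for }p\ge4m+2d .$$
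*In particular, $\bigcap_pF^p=0$.*

*Proof.* Suppose that some nonzero monomial of weight $d$ has degree at least $4m+2d$. Choose one of least length $r$. Let $p$ be its degree and $u_1,\dots,u_r$ its states.

Put $u^+(z)=\sum_{i\ge0}u(-1-i)z^i$. Let $f\in V_d[z_1,\dots,z_r]$ be the part of total degree $p$ of
$$u_1^+(z_1)\cdots u_r^+(z_r)\mathbf 1 .$$
Our monomial is a coefficient of $f$, so $f\ne0$.

By (1), interchanging two adjacent factors changes each coefficient of $f$ by a combination of monomials of length $r-1$, weight $d$ and degree greater than $p$. These vanish by the choice of $r$. So $f$ does not depend on the order of the factors $u_j^+(z_j)$.

Given $S$, move the factors indexed by $S$ to the right. Put $D(z)=\sum_iD_iz^i$. By (4) and (5),
$$\prod_{j\in S}u_j^+(z+x_j)\mathbf 1=D(z)\prod_{j\in S}u_j^+(x_j)\mathbf 1 .$$
The part of $x$-degree $l$ of $\prod_{j\in S}u_j^+(x_j)\mathbf 1$ has weight $l+\sum_{j\in S}\operatorname{wt}u_j$. It vanishes if this weight is below $-m$. Therefore
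$$\nu(S)\ge-m-\sum_{j\in S}\operatorname{wt}u_j ,$$
and the inequality is strict for $S=\varnothing$.

We have $\sum_{j=1}^r\operatorname{wt}u_j=d-p$. Averaging over $S$ and applying Lemma 4.2 gives
$$\frac p4>-m+\frac{p-d}2 .$$
Thus $p<4m+2d$, a contradiction. ∎

## 5. Proofs of Theorem B and Corollary C

Write $R=R_V$.

**Proof of Theorem B(1).** By Lemma 4.1, $N=F^1\cap V_0$ is an ideal of $V_0$, and any product of $4m$ of its elements lies in $F^{4m}\cap V_0$. This space is zero by Proposition 4.3. ∎

**Proof of Theorem B(2).** Let $\varepsilon\in R$ be an idempotent. As in any $\mathbb Z$-graded commutative ring, $\varepsilon\in R_0$. Indeed, minimal primes are homogeneous, so the components of $\varepsilon$ of nonzero weight are nilpotent. Lifting idempotents in $R_0$ shows that $\varepsilon$ differs from an idempotent of $R_0$ by a nilpotent, and two such idempotents are equal.

Lift $\varepsilon$ to $a\in V_0$ and put $A=a(-1)$. On $G$, the operator $A$ induces multiplication by $\varepsilon$. Hence $(A^2-A)F^p\subseteq F^{p+1}$, and so
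$$A^{4m}(A-1)^{4m}\mathbf 1\in F^{4m}\cap V_0=0 .$$
Choose $P\in\mathbb Z[t]$ with $P\equiv0\pmod{t^{4m}}$ and $P\equiv1\pmod{(t-1)^{4m}}$. By Lemma 3.2, $e=P(A)\mathbf 1$ is a central idempotent of weight zero. Its image in $R$ is $P(\varepsilon)=\varepsilon$.

Now let $x\in V$ be any idempotent with image $\varepsilon$. Since $e$ is central, $(\mathbf 1-e)x$ and $e(\mathbf 1-x)$ are idempotents, and both lie in $F^1$. An idempotent in $F^1$ lies in $F^{2^j}$ for every $j$, so it is zero by Proposition 4.3. Thus $x=ex=e$.

Each idempotent of $R$ therefore has exactly one idempotent lift, and this lift is central of weight zero. The statement about connectedness follows, since $\operatorname{Spec}R$ is connected exactly when $0$ and $1$ are the only idempotents of $R$. ∎

**Proof of Theorem B(3).** Lift the identity elements $\varepsilon_i$ of the local factors of $R_0$ to central idempotents $e_i$. By uniqueness of lifts, the $e_i$ are orthogonal and sum to $\mathbf 1$. So $V=\bigoplus_ie_iV$, and $R_{e_iV}=\varepsilon_iR$. We may therefore assume that $R_0$ is local.

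Suppose that $V=I+J$ for graded ideals $I$ and $J$. Write $\mathbf 1=a+b$ with $a\in I_0$ and $b\in J_0$. One of the two, say $a$, maps to a unit of $R_0$. By Lemma 4.1, $a(-1)$ is bijective on each quotient $(F^p\cap V_0)/(F^{p+1}\cap V_0)$. This filtration of $V_0$ is finite, so $a(-1)$ is bijective on $V_0$. Hence $\mathbf 1\in a(-1)V_0\subseteq I$. It follows that $V$ is local. ∎

**Proof of Corollary C.** Theorem A gives (a)⇔(b), and Theorem B(2) gives (b)⇔(e)⇔(f). The equivalence (b)⇔(c) is [DM1, Proposition 2.6]; it holds because $Z(V)\subseteq V_0$ is a finite-dimensional commutative associative algebra.

Assume (f). Then $R_0$ is a finite-dimensional local algebra, so $R_0=\mathbb C1\oplus\mathfrak m$ with $\mathfrak m^l=0$ for some $l\ge1$. The preimage $\mathfrak n$ of $\mathfrak m$ is an ideal of $V_0$, and $V_0=\mathbb C\mathbf 1\oplus\mathfrak n$.

Left or right multiplication by an element of $\mathfrak n$ acts on $G$ as multiplication by an element of $\mathfrak m$. So a composite of $l$ such operators maps $F^p$ into $F^{p+1}$, and a composite of $4ml$ of them annihilates $V_0$. In a bracketed product of at least $2^{4ml}$ elements of $\mathfrak n$, some factor lies at depth at least $4ml$. The product is then obtained from that factor by such a composite, so it is zero. This proves (d′).

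Assume (d′), and let $e$ be an idempotent. By Theorem B(2), $e\in V_0$. Either $e$ or $\mathbf 1-e$ is then an idempotent in $\mathfrak n$, and hence is zero. This proves (e). ∎

Two consequences follow at once. The blocks of any VOA correspond bijectively to its maximal ideals and to the connected components of $\operatorname{Spec}R_V$. Also, by (e) and Theorem A, every graded vertex subalgebra of a local VOA is local.

## 6. Examples and sharpness

Let $L=\mathbb Z\alpha$ with $(\alpha,\alpha)=2$. For $s\in\mathbb Z$, let $W_s$ be the lattice vertex algebra $V_L$ with conformal vector $\omega+\frac s2\alpha(-2)\mathbf 1$. Shifting a lattice VOA in this way by a vector of the dual lattice gives a rational, $C_2$-cofinite VOA [DM2, Theorems 3.1 and 4.1]. It is simple, because the underlying vertex algebra is unchanged.

A state $y\otimes e^{n\alpha}$, with $y$ of Heisenberg degree $j$, has *charge* $n$ and weight $j+n^2-sn$ in $W_s$. Put $E=e^\alpha$ and write $x'=D_1x$. With the trivial cocycle,
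$$[\alpha(i),\alpha(j)]=2i\delta_{i+j,0},\qquad[\alpha(i),E(n)]=2E(i+n),$$
$$E(n)E=0\quad(n\ge-2),\qquad E(-3)E=e^{2\alpha}.$$
In particular, $E'E'=-2e^{2\alpha}$.

**Proof of Proposition D.** Let $V=W_3\otimes W_1$. This is a shifted lattice VOA for $L\oplus L$, and its lowest weight is $-2$. Put
$$u=\alpha(-2)E\in(W_3)_0,\qquad a=u\otimes\mathbf 1+\mathbf 1\otimes E\in V_0 .$$

We have $E(n)u=0$ for $n\ge0$ and $E(-1)u=-2e^{2\alpha}$. Also $\alpha(0)u=2u$ and $\alpha(2)u=4E$, while $\alpha(j)u=0$ for all other $j\ge0$. By (2),
$$u(1)u=-2E(-1)u-12E(-3)E=-8e^{2\alpha}.$$
Hence $c:=a(1)a=-8e^{2\alpha}\otimes\mathbf 1$.

By weight, $a(j)a=0$ for $j\ge2$, and $a(j)c=c(j)c=0$ for $j\ge0$. Identity (3) gives $a(0)a=\frac12c'$. So the modes of $c$ commute with those of $a$ and $c$, and
$$[a(i),a(j)]=\tfrac12(i-j)\,c(i+j-1).\tag{10}$$

In the calculation below, every term containing two factors of $c$ or its derivatives vanishes. Such a term has charge at least $4$ in the first tensor factor, whereas all nonzero states of such charge have weight at least $4$.

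Put $a_n=a(-1)^n\mathbf 1$ and $\rho=(ca')'=c'a'+ca''$. By (10),
$$a(0)a_n=\tfrac n2c'a_{n-1},\qquad a(1)a_n=n\,ca_{n-1},\qquad a(j)a_n=0\quad(j\ge2).$$
Identity (3) then gives
$$a*a_n=a_{n+1}+\tfrac n4\,(c\,a_{n-1}')' .$$
Discarding the terms quadratic in $c$, we also have
$$a*\rho=a\rho,\qquad(c\,a_2')'=2a\rho+2c(a'a').$$
Therefore
$$a*(a*(a*a))=a*\bigl(a_3+\tfrac12\rho\bigr)=a_4+2a\rho+\tfrac32c(a'a').$$
On the other hand, (2) gives
$$(a*a)*(a*a)=a_4+2a(-2)a(0)a_2+2a(-3)a(1)a_2=a_4+2a\rho .$$

The difference is $\frac32c(a'a')$. Its component of charges $(2,2)$ is
$$\tfrac32(-8e^{2\alpha})\otimes E'E'=24\,e^{2\alpha}\otimes e^{2\alpha}\ne0 .$$
So $(V_0,*)$ is not power associative. ∎

**Sharpness of the bounds.** The coefficient $4$ in Proposition 4.3 cannot be lowered. The VOA $W_{2h}$ has lowest weight $-m$ with $m=h^2$. Its weight-zero state
$$e^{2h\alpha}=E(-4h+1)\cdots E(-3)E(-1)\mathbf 1$$
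is a monomial of degree $4m-2\sqrt m$.

The bound in Theorem B(1) is optimal up to a factor of two. The VOA $W_2^{\otimes m}$ has lowest weight $-m$. Let $x_j\in N$ be the state $E'$ in the $j$-th tensor factor. The product of the $m$ squares $x_jx_j$ is $(-2)^m(e^{2\alpha})^{\otimes m}$, a nonzero product of $2m$ elements of $N$.

**The hypotheses.** Theorem A needs some finiteness assumption: the ring $k[x]$, placed in weight zero with $D_i=0$ for $i\geq1$, is indecomposable but not local. Theorem B(2) needs the lower bound: the commutative vertex algebra $\mathbb C[t]$, with $\operatorname{wt}t=-1$ and $D_1=d/dt$, has $R_V=0$. I do not know whether the lower bound can be dropped from Theorem A in positive characteristic.

## References

[ADS] T. Arakawa, X. Dai and B. Song, *Faithful localization of vertex algebra modules*, arXiv:2610.34953.

[DM1] C. Dong and G. Mason, *Local and semilocal vertex operator algebras*, J. Algebra 280 (2004), 350–366; arXiv:math/0409410.

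[DM2] C. Dong and G. Mason, *Shifted vertex operator algebras*, Math. Proc. Cambridge Philos. Soc. 141 (2006), 67–80; arXiv:math/0411526.

[J] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[KSY] A. Keene, C. Soltermann and G. Yamskulna, *On $\mathbb N$-graded vertex algebras associated with Gorenstein algebras*, arXiv:2412.07918.

[L] H. Li, *Abelianizing vertex algebras*, Comm. Math. Phys. 259 (2005), 391–411; arXiv:math/0409140.

[M] G. Mason, *Vertex rings and their Pierce bundles*, arXiv:1707.00328.

[Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996), 237–302.
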